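\documentclass[11pt]{amsart}

\usepackage{enumerate,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{openquestion}[theorem]{Question}
\newtheorem*{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
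\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Saddle functions and gradient homeomorphisms]
{Smooth approximation of Sobolev saddle functions and gradient homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar homeomorphism of class $\W^{1,p}$, $1<p<\infty$, which is the gradient of a function is, on compact subsets, a strong limit of $\CC^\infty$-diffeomorphisms which are gradients as well. This follows from a theorem valid in all dimensions: every saddle function of class $\W^{2,p}$, $p>n/2$, is a strong limit of smooth saddle functions with the same boundary values.
\end{abstract}

\maketitle

\section{Introduction}

Convolution with a smooth kernel preserves convex constraints on the derivatives of a function. Other constraints call for other methods. The best known example is injectivity: the Ball--Evans problem asks whether a homeomorphism of class $\W^{1,p}$ is a strong limit of diffeomorphisms. The answer is positive in the plane~\cite{IKO,HP}, and dimension three is treated in the recent preprints~\cite{OA}; see~\cite{He} for a survey. These constructions take no account of differential relations that the mapping may satisfy. The simplest such relation says that the mapping is a gradient, $h=\nabla u$.

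If a planar gradient homeomorphism preserves orientation, then $u$ is locally convex or concave, and convolution does the job. If it reverses orientation, then $u$ is a \emph{saddle function}: for every affine $\ell$, the difference $u-\ell$ obeys both the maximum and the minimum principle on all relatively compact open sets. For a smooth function of two variables this means $\det D^2u\le0$. The constraint is not convex, as the sum of $2x^2-y^2$ and $2y^2-x^2$ shows.

\begin{question}
Can a planar gradient homeomorphism of class $\W^{1,p}$ be approximated in $\W^{1,p}$ by gradient diffeomorphisms? Can a saddle function of class $\W^{2,p}$ be approximated in $\W^{2,p}$ by smooth saddle functions?
\end{question}

We have not seen the question recorded in exactly this form, but it is common to three lines of work. In geometry, Shefel' studied nonsmooth saddle graphs by polyhedral approximation, and smooth approximation of saddle surfaces is raised as an unresolved issue in~\cite[Chapter~4]{AKP}. In the theory of thin sheets, smooth elements are known to be dense among flat isometric immersions of class $\W^{2,2}$~\cite{Pa,Ho}, and among $\W^{2,2}$-solutions of $\det D^2u=c>0$~\cite{LMP}, on suitable domains. For negative curvature, Derfner, Kupferman and Maor~\cite{DKM} showed that branch points of the Gauss map obstruct approximation by smooth isometric immersions, and asked whether there is any other obstruction. Finally, saddle functions are the solutions of possibly degenerate elliptic equations $\sum a_{ik}(x)\,\partial_i\partial_ku=0$ with measurable coefficients. In the uniformly elliptic case, approximation by more regular solutions was obtained by Jensen~\cite{Je}, Krylov~\cite{Kr}, and Pimentel and Teixeira~\cite{PT}, with uniform convergence. For $n\ge3$ the limit may depend on the way the coefficients are smoothed~\cite{Na}. We know of no earlier theorem with convergence of second derivatives, except where a $\W^{2,p}$-estimate for measurable coefficients is available, as it is for uniformly elliptic equations in the plane with $p$ near~$2$.

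We answer both parts of the question in the affirmative. The first answer is the following.

\begin{theorem}\label{thmgrad}
Let $\X\subset\R^2$ be a domain and let $h=\nabla u\in\W^{1,p}_{\loc}(\X,\R^2)$, $1<p<\infty$, be a local homeomorphism. For every open set $\U\Subset\X$ there exist functions $u_j$, $j=1,2,\dots$, of class $\CC^\infty$ near $\overline\U$, whose gradients $h_j=\nabla u_j$ have these properties.
\begin{enumerate}[(i)]
\item $\det Dh_j\ne0$ on $\overline\U$, and $h_j$ has the orientation of $h$.
\item $h_j\to h$ uniformly on $\overline\U$.
\item $\norm{Dh_j-Dh}_{\LL^p(\U)}\to0$.
\item If $h$ is injective, then $h_j$ is a diffeomorphism of a neighborhood of $\overline\U$ onto its image.
\end{enumerate}
\end{theorem}

The second answer allows one to keep track of the ellipticity. For symmetric $n\times n$ matrices write $a:A=\tr(aA)$. Fix a compact convex set $\A$ of positive semidefinite matrices of trace $1$ which contains $I/n$, and put
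\[
G_-(A)=\min_{a\in\A}\,a:A,\qquad G_+(A)=\max_{a\in\A}\,a:A .
\]
A continuous function $u$ on an open set will be called \emph{$\A$-saddle} if it satisfies $G_-(D^2u)\le0\le G_+(D^2u)$ in the viscosity sense. That is, for every quadratic polynomial $Q$,
\begin{equation}\label{defsaddle}
\begin{aligned}
G_-(D^2Q)&\le0\quad\text{if $u-Q$ has a local minimum at some point},\\
G_+(D^2Q)&\ge0\quad\text{if $u-Q$ has a local maximum at some point}.
\end{aligned}
\end{equation}
When $\A$ is as large as possible, these are exactly the saddle functions. When $\A$ consists of the matrices whose eigenvalues have ratios at most $\Lambda$, they form the Pucci class with ellipticity ratio $\Lambda$. Functions of class $\W^{2,p}$, $p>n/2$, are identified with their continuous representatives.

\begin{theorem}\label{thmmain}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $u\in\W^{2,p}(\Omega)$, $n/2<p<\infty$, be $\A$-saddle. Then there exist functions $u_j\in\CC^\infty(\Omega)\cap\W^{2,p}(\Omega)$ and matrix fields $a_j\in\CC^\infty(\overline\Omega,\A)$, positive definite on $\overline\Omega$, such that
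\begin{enumerate}[(i)]
\item $a_j:D^2u_j=0$ in $\Omega$; in particular, $u_j$ is $\A$-saddle;
\item $u_j=u$ on $\partial\Omega$;
\item $u_j\to u$ in $\W^{2,p}(\Omega)$, hence uniformly on $\overline\Omega$.
\end{enumerate}
\end{theorem}

Condition~\eqref{defsaddle} passes to uniform limits, so it is also necessary for the existence of such a sequence. Two consequences of Theorem~\ref{thmgrad} are worth stating.

\begin{corollary}\label{corstar}
Let $\X\subset\R^2$ be bounded and star-shaped with respect to a disk, and $1<p<\infty$. Every gradient homeomorphism $h\in\W^{1,p}(\X,\R^2)$ is the limit in $\W^{1,p}(\X,\R^2)$ of gradient diffeomorphisms of neighborhoods of~$\overline\X$.
\end{corollary}

\begin{corollary}\label{corbranch}
Let $u\in\W^{2,2}_{\loc}(\X)$ satisfy $\det D^2u\le-c<0$ almost everywhere in a domain $\X\subset\R^2$. Then $u$ can be approximated in $\W^{2,2}(\U)$, for every $\U\Subset\X$, by smooth functions with negative Hessian determinant if and only if $\nabla u$ has no branch points.
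\end{corollary}

Thus branch points are the only obstruction when the sign of the curvature of a graph is prescribed. Our approximation does not preserve the metric, so it does not answer the question of~\cite{DKM} as posed.

Here is an outline of the proof of Theorem~\ref{thmmain}. We replace $u$ three times. The first replacement solves a double obstacle problem in a thin tube around the graph, and makes the Laplacian bounded. The second solves a nonconvex fully nonlinear equation, and makes the Hessian continuous. The third solves a linear equation with smooth coefficients. The first two are designed so that the $\LL^p$-norm of the Laplacian does not grow in the limit, and then uniform convexity turns uniform convergence into strong convergence. This last device is the one that Iwaniec, Kovalev and Onninen~\cite{IKO} applied to $p$-harmonic replacements. Obstacle problems were used for smoothing within a convex class of functions in~\cite{HLP}, and truncated fully nonlinear operators appear in~\cite{Kr,PT}.

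\section{Saddle functions and preliminaries}

In this section and the next, $\Omega$, $p$ and $u$ are as in Theorem~\ref{thmmain}. Note that $p>1$. We extend $u$ to a compactly supported function in $\W^{2,p}(\R^n)$, which is not assumed to be $\A$-saddle outside $\Omega$. The symbol $\norm{\cdot}_q$ stands for the norm of $\LL^q(\Omega)$, and $s^\pm=\max\{\pm s,0\}$.

\subsection{The operators $G_\pm$}
The function $G_-$ is concave and $G_+$ is convex. Moreover,
\begin{equation}\label{Gprop}
G_+(A)=-G_-(-A),\qquad G_-(A)\le\tfrac1n\tr A\le G_+(A),
\end{equation}
and $0\le G_\pm(A+N)-G_\pm(A)\le\tr N$ for $N\ge0$. In particular, $-u$ is $\A$-saddle together with $u$. If an $\A$-saddle function $w$ has a second order Taylor expansion at $x_\circ$, we may test~\eqref{defsaddle} with the Taylor polynomial plus $\mp\sigma\abs{x-x_\circ}^2$ and let $\sigma\downarrow0$. This gives
\begin{equation}\label{pointwise}
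G_-(D^2w(x_\circ))\le0\le G_+(D^2w(x_\circ)).
\end{equation}

\begin{remark}\label{remae}
For $p\ge n$, a function in $\W^{2,p}$ that satisfies~\eqref{pointwise} almost everywhere is $\A$-saddle, by the Bony--Lions maximum principle~\cite{Li}. Hence Theorem~\ref{thmmain} applies to every strong solution of $a:D^2u=0$ with measurable $a\colon\Omega\to\A$. For $p<n$ the almost everywhere condition is not enough. If $\alpha<1$ is close to $1$, the function $\abs{x}^\alpha$ lies in $\W^{2,p}_{\loc}$ and has indefinite Hessian off the origin, yet it has a strict minimum.
\end{remark}

\subsection{The Dirichlet problem}
All our approximations belong to the class
\[
\DD=u+\bigl(\W^{2,p}(\Omega)\cap\W^{1,p}_\circ(\Omega)\bigr).
\]
Its members are H\"older continuous on $\overline\Omega$ and agree with $u$ on $\partial\Omega$. We use the Calder\'on--Zygmund theory in the following form~\cite[Theorems 9.15, 9.19 and Lemma 9.17]{GT}.

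\begin{proposition}\label{prolinear}
Let $a$ be a continuous, positive definite matrix field on $\overline\Omega$. Then $z\mapsto a:D^2z$ is an isomorphism of $\W^{2,p}(\Omega)\cap\W^{1,p}_\circ(\Omega)$ onto $\LL^p(\Omega)$. If $a$ is smooth, then every solution $z\in\W^{2,p}(\Omega)$ of $a:D^2z=0$ is smooth in $\Omega$.
\end{proposition}

\begin{lemma}\label{lemstrong}
Suppose that $w,w_1,w_2,\ldots\in\DD$, that $w_k\to w$ uniformly, and that $\limsup\norm{\Delta w_k}_p\le\norm{\Delta w}_p$. Then $w_k\to w$ in $\W^{2,p}(\Omega)$.
\end{lemma}

\begin{proof}
The functions $\Delta w_k$ are bounded in $\LL^p(\Omega)$ and tend to $\Delta w$ as distributions, hence weakly. Since $\LL^p(\Omega)$ is uniformly convex, the bound on the norms makes the convergence strong. Now apply Proposition~\ref{prolinear} with $a=I$.
\end{proof}

\subsection{Envelopes of paraboloids}
The next lemma goes back to Calder\'on and Zygmund~\cite{CZ}. It is the main reason for the assumption $p>n/2$.

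\begin{lemma}\label{lemtaylor}
There is a function $\Theta\colon\R^n\to[0,\infty]$ in $\LL^p(\R^n)$ such that, whenever $\Theta(y)<\infty$, the function $u$ has a second order Taylor expansion at $y$ with coefficients $\nabla u(y)$, $D^2u(y)$, and
\begin{equation}\label{taylor}
\abs{u(z)-u(y)-\langle\nabla u(y),z-y\rangle}\le\Theta(y)\,\abs{z-y}^2\qquad\text{for all }z\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $q\in(n/2,p)$. Let $m(y)^q$ be the Hardy--Littlewood maximal function of $\abs{D^2u}^q$, so that $m\in\LL^p(\R^n)$. By the Sobolev--Poincar\'e inequality, for each ball $B_r=B(y,r)$ there is an affine function $\ell_r$, whose gradient is the mean of $\nabla u$ over $B_r$, such that
\[
\sup_{B_r}\abs{u-\ell_r}\le Cr^2\Bigl(\frac1{\abs{B_r}}\int_{B_r}\abs{D^2u}^q\Bigr)^{1/q}\le Cr^2m(y).
\]
Consequently $\abs{\ell_r(y)-\ell_{r/2}(y)}+r\abs{\nabla\ell_r-\nabla\ell_{r/2}}\le Cr^2m(y)$. Summing over the radii $2^{-k}r$ gives~\eqref{taylor} with $\Theta=Cm$ at every Lebesgue point of $\nabla u$. If $y$ is also an $\LL^q$-Lebesgue point of $D^2u$, the same argument applied to $u$ minus its Taylor polynomial gives the remainder $o(r^2)$ on $B_r$. At all other points set $\Theta=\infty$.
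\end{proof}

For $t>0$ consider the usual inf- and sup-convolutions
\[
U_t(x)=\min_{y\in\R^n}\Bigl\{u(y)+\frac{\abs{x-y}^2}{2t}\Bigr\},\qquad
V_t(x)=\max_{y\in\R^n}\Bigl\{u(y)-\frac{\abs{x-y}^2}{2t}\Bigr\}.
\]
Every extremal point $y$ satisfies
\begin{equation}\label{shift}
\abs{x-y}\le r_t:=2\bigl(t\sup\abs u\bigr)^{1/2}.
\end{equation}
Thus $U_t\le u\le V_t$, and both envelopes tend to $u$ uniformly as $t\to0$. If $y$ is a minimizer for $U_t(x)$, then
\begin{equation}\label{touch}
U_t(x+e)-U_t(x)\le u(y+e)-u(y)\qquad\text{for all }e\in\R^n.
\end{equation}

The function $U_t-\abs x^2/2t$ is concave. By Alexandrov's theorem $U_t$ has a second order Taylor expansion almost everywhere. The resulting pointwise Laplacian is the density of the measure $\Delta U_t$, whose singular part is nonpositive. Let $f_t$ be the positive part of the pointwise Laplacian of $U_t$. Likewise, let $g_t$ be the negative part of the pointwise Laplacian of $V_t$. Then, in the sense of distributions,
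\begin{equation}\label{fg}
\Delta U_t\le f_t,\qquad\Delta V_t\ge-g_t,\qquad0\le f_t,\,g_t\le n/t .
\end{equation}

\begin{proposition}\label{proenvelope}
We have $\displaystyle\limsup_{t\to0}\int_\Omega\bigl(f_t^p+g_t^p\bigr)\le\int_\Omega\abs{\Delta u}^p$.
\end{proposition}

\begin{proof}
By the symmetry $u\mapsto-u$, it suffices to show that
\begin{equation}\label{halfclaim}
\limsup_{t\to0}\norm{f_t}_p\le\norm{(\Delta u)^+}_p .
\end{equation}
Fix $0<\delta<1/10$, and put $\lambda=\delta/t$ and $E=\{\Theta\le\lambda\}$. Since $\Theta\in\LL^p(\R^n)$,
\begin{equation}\label{badset}
\lambda^p\,\abs{\R^n\setminus E}\to0\qquad\text{as }t\to0 .
\end{equation}
Let $y,y'\in E$ and $r=\abs{y-y'}$. By~\eqref{taylor}, the tangent affine functions of $u$ at $y$ and $y'$ differ by at most $5\lambda r^2$ on $B(y,r)$. Hence $\nabla u$ is $5\lambda$-Lipschitz on $E$. By Kirszbraun's theorem it extends from $E$ to a $5\lambda$-Lipschitz mapping $\xi\colon\R^n\to\R^n$. Then $T(y)=y+t\,\xi(y)$ is a bi-Lipschitz homeomorphism of $\R^n$ onto itself, with Jacobian at most $(1+5\delta)^n$.

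If $y\in E$ and $x=T(y)=y+t\nabla u(y)$, then~\eqref{taylor} gives, for all $z$,
\[
u(z)+\frac{\abs{x-z}^2}{2t}\ge u(y)+\frac{\abs{x-y}^2}{2t}+\Bigl(\frac1{2t}-\lambda\Bigr)\abs{z-y}^2 .
\]
So $y$ is the minimizer for $U_t(x)$. Comparing Taylor expansions in~\eqref{touch}, we find that $D^2U_t(x)\le D^2u(y)$ for almost every $x\in T(E)$. Thus $f_t\le(\Delta u)^+\circ T^{-1}$ almost everywhere on $T(E)$. On the complement $T(\R^n\setminus E)$ we use $f_t\le n/t=n\lambda/\delta$. Let $\Omega_t$ be the closed $r_t$-neighborhood of $\Omega$. A change of variables and~\eqref{shift} yield
\[
\int_\Omega f_t^p\le(1+5\delta)^n\biggl[\int_{\Omega_t}\bigl((\Delta u)^+\bigr)^p+\Bigl(\frac n\delta\Bigr)^p\lambda^p\,\abs{\R^n\setminus E}\biggr].
\]
Let $t\to0$, use~\eqref{badset}, and then let $\delta\to0$. This proves~\eqref{halfclaim}.
\end{proof}

\subsection{The Cabr\'e--Caffarelli theorem}
Call a function $F$ of a symmetric matrix \emph{$\Lambda$-elliptic} if
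\[
\tr N\le F(A+N)-F(A)\le\Lambda\tr N\qquad\text{whenever }N\ge0 .
\]
Let $\mathcal F_\Lambda$ consist of the functions $F$ such that either $F$ or $A\mapsto-F(-A)$ is the minimum of a concave $\Lambda$-elliptic function and a convex $\Lambda$-elliptic function.

\begin{proposition}\label{proCC}
Suppose that $F(x,\cdot)\in\mathcal F_\Lambda$ and $F(x,0)=0$ for every $x\in\Omega$, and that $\abs{F(x,A)-F(y,A)}\le C\abs{x-y}$ for all $x$, $y$, $A$. Then every viscosity solution of $F(x,D^2v)=0$ in $\Omega$ belongs to $\CC^{2,\alpha}_{\loc}(\Omega)$ for some $\alpha>0$.
\end{proposition}

For $F$ independent of $x$ this is the theorem of Cabr\'e and Caffarelli~\cite{CaCa}. It comes with an interior estimate whose constants depend only on $n$ and $\Lambda$, and the second alternative in the definition of $\mathcal F_\Lambda$ reduces to the first on replacing $v$ by $-v$. The class $\mathcal F_\Lambda$ is invariant under translations $A\mapsto A+M$. Hence the frozen operators satisfy the hypothesis of Caffarelli's perturbation theorem~\cite[Theorem~8.1]{CCbook}, which gives the statement above.

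\section{The proof of Theorem~\ref{thmmain}}

\subsection{Scheme of the proof}
Fix $\epsilon>0$ and put $w_0=u$. We shall construct $w_1,w_2,w_3\in\DD$ such that
\begin{equation}
\norm{w_k-w_{k-1}}_{\W^{2,p}(\Omega)}\le\epsilon/3,\qquad k=1,2,3,\tag{$A_k$}
\end{equation}
and such that the following conditions hold.
\begin{enumerate}[($B_1$)]
\item The function $w_1$ is $\A$-saddle, and $\Delta w_1\in\LL^\infty(\Omega)$.
\item The function $w_2$ is of class $\CC^2(\Omega)$ and is harmonic outside a compact subset of $\Omega$. For some $\kappa>0$ we have $G_-(D^2w_2)\le-\kappa$ wherever $\Delta w_2>0$, and $G_+(D^2w_2)\ge\kappa$ wherever $\Delta w_2<0$.
\item The function $w_3$ is smooth in $\Omega$ and solves $a:D^2w_3=0$ for some $a\in\CC^\infty(\overline\Omega,\A)$ that is positive definite on $\overline\Omega$.
\end{enumerate}
The functions $w_3$ obtained with $\epsilon=1/j$ form the required sequence.

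\section*{Step 1}

\subsection*{Step 1a} (The obstacle problem)
Fix $\tau>0$. Let $t$ be so small that $U_t$ and $V_t$ differ from $u$ by at most $\tau/2$. The obstacles $\psi_+=U_t+\tau$ and $\psi_-=V_t-\tau$ satisfy
\begin{equation}\label{tube}
u-\tau\le\psi_-\le u-\tau/2,\qquad u+\tau/2\le\psi_+\le u+\tau .
\end{equation}
We claim that there is $w=w_{\tau,t}\in\DD$ such that
\begin{gather}
\psi_-\le w\le\psi_+,\qquad-g_t\le\Delta w\le f_t\quad\text{in }\Omega,\label{obst1}\\
\Delta w\le0\ \text{ in }\{w<\psi_+\},\qquad\Delta w\ge0\ \text{ in }\{w>\psi_-\}.\label{obst2}
\end{gather}
The proof is the penalization argument of Lewy and Stampacchia~\cite{LS}. For $0<\eta<\tau$ let $\beta(s)=\min\{1,(1+s/\eta)^+\}$, and consider the equation
\begin{equation}\label{penal}
\Delta w_\eta=f_t\,\beta(w_\eta-\psi_+)-g_t\,\beta(\psi_--w_\eta),\qquad w_\eta\in\DD .
\end{equation}
Its right-hand side lies between $-g_t$ and $f_t$ and depends continuously on $w_\eta\in\CC(\overline\Omega)$. The embedding $\W^{2,p}(\Omega)\subset\CC(\overline\Omega)$ is compact. So Proposition~\ref{prolinear} and Schauder's fixed point theorem provide a solution.

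The open set $O=\{w_\eta>\psi_+\}$ is relatively compact in $\Omega$ by~\eqref{tube}. In $O$ the first factor $\beta$ in~\eqref{penal} equals $1$. The second equals $0$, because $\psi_--w_\eta<-\tau$ there. By~\eqref{fg}, the function $w_\eta-\psi_+$ is subharmonic in $O$. It vanishes on $\partial O$, so $O$ is empty. In the same way $w_\eta\ge\psi_-$.

Along a sequence $\eta\to0$ the functions $w_\eta$ converge, weakly in $\W^{2,p}(\Omega)$ and uniformly, to some $w\in\DD$ that satisfies~\eqref{obst1}. On a compact subset of $\{w<\psi_+\}$ the first term in~\eqref{penal} eventually vanishes. On a compact subset of $\{w>\psi_-\}$ the second one does. This gives~\eqref{obst2}.

By~\eqref{obst1} we have $\abs{\Delta w}\le n/t$ and $\abs{\Delta w}^p\le f_t^p+g_t^p$. Proposition~\ref{proenvelope} therefore shows that
\begin{equation}\label{energy1}
\limsup_{t\to0}\norm{\Delta w_{\tau,t}}_p\le\norm{\Delta u}_p\qquad\text{for every }\tau>0 .
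\end{equation}

\subsection*{Step 1b} (The saddle property)
We show that $w$ is $\A$-saddle if $t$ is small enough, depending on $\tau$. By~\eqref{energy1}, Proposition~\ref{prolinear} and the Sobolev embedding, there are $C,\alpha>0$ such that
\[
\abs{w(x)-u(x)}\le C\dist(x,\partial\Omega)^\alpha
\]
for all small $t$. At a point where $w$ touches one of the obstacles, the left-hand side is at least $\tau/2$. Hence all contact points lie at distance at least $\rho=(\tau/2C)^{1/\alpha}$ from $\partial\Omega$. We require $r_t<\rho$.

Suppose that $w-Q$ has a local minimum at $x_\circ\in\Omega$. If $w(x_\circ)<\psi_+(x_\circ)$, then $w$ is superharmonic near $x_\circ$ by~\eqref{obst2}. Hence $\Delta Q\le0$, and $G_-(D^2Q)\le0$ by~\eqref{Gprop}.

If $w(x_\circ)=\psi_+(x_\circ)$, let $y_\circ$ be a minimizer for $U_t(x_\circ)$. It lies in $\Omega$, by~\eqref{shift}. For small $e$, the inequalities $w\le\psi_+$ and~\eqref{touch} give
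\[
\begin{split}
Q(x_\circ+e)-Q(x_\circ)&\le w(x_\circ+e)-w(x_\circ)\\
&\le U_t(x_\circ+e)-U_t(x_\circ)\le u(y_\circ+e)-u(y_\circ).
\end{split}
\]
Thus $u$ minus a translate of $Q$ has a local minimum at $y_\circ$. Since $u$ is $\A$-saddle in $\Omega$, we again obtain $G_-(D^2Q)\le0$. Local maxima are treated in the same way, with $\psi_-$ in place of $\psi_+$.

\subsection*{Step 1c} (Convergence)
Take $\tau_k\to0$. Choose $t_k$ so small that Step~1b applies and $\norm{\Delta w_{\tau_k,t_k}}_p\le\norm{\Delta u}_p+1/k$. These functions converge to $u$ uniformly, by~\eqref{tube} and~\eqref{obst1}. By Lemma~\ref{lemstrong} they converge in $\W^{2,p}(\Omega)$. For large $k$, the function $w_1=w_{\tau_k,t_k}$ satisfies $(A_1)$ and $(B_1)$.

\section*{Step 2}

Write $w=w_1$ and $B=\norm{\Delta w}_\infty$. Since $\Delta w$ is bounded, $w\in\W^{2,n}_{\loc}(\Omega)$. By Lemma~\ref{lemtaylor}, applied to an extension of $w$, the inequalities~\eqref{pointwise} hold almost everywhere in $\Omega$.

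\subsection*{Step 2a} (The truncated equation)
For $K\ge1$ choose $\varphi=\varphi_K\in\CC^\infty_\circ(\Omega)$ such that
\begin{equation}\label{phi}
\abs\varphi\le B,\qquad\norm{\varphi-\Delta w}_n+\norm{\varphi-\Delta w}_p\le K^{-2}.
\end{equation}
To a symmetric matrix $A$ we attach the interval
\[
J(A)=\Bigl[-\bigl(KG_+(A)-1\bigr)^+,\ \bigl(-KG_-(A)-1\bigr)^+\Bigr],
\]
which always contains $0$. Let $\Phi(x,A)$ be the point of $J(A)$ nearest to $\varphi(x)$. Then
\begin{equation}\label{Phi}
\abs{\Phi(x,A)}\le\abs{\varphi(x)},\qquad\abs{\Phi(x,A)-\Phi(y,A)}\le\abs{\varphi(x)-\varphi(y)} .
\end{equation}
We shall solve
\begin{equation}\label{trunc}
\Delta v=\Phi(x,D^2v)\ \text{ in }\Omega,\qquad v=u\ \text{ on }\partial\Omega .
\end{equation}
The operator $F(x,A)=\tr A-\Phi(x,A)$ vanishes at $A=0$. It is given by
\[
F(x,A)=\max\Bigl\{\tr A-\varphi(x),\ \min\{\tr A,\ \tr A+KG_-(A)+1\}\Bigr\}
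\]
where $\varphi(x)\ge0$, and by
\[
F(x,A)=\min\Bigl\{\tr A-\varphi(x),\ \max\{\tr A,\ \tr A+KG_+(A)-1\}\Bigr\}
\]
where $\varphi(x)\le0$. The inner minimum is concave in $A$ and the inner maximum is convex. Hence $F(x,\cdot)\in\mathcal F_{K+1}$ for every $x$.

Uniform ellipticity and the Lipschitz bound in~\eqref{Phi} give the comparison principle for viscosity solutions~\cite[Sections 3 and 5.C]{CIL}. Since $\abs\Phi\le B$, the members of $\DD$ with Laplacian identically equal to $B$ and to $-B$ are a subsolution and a supersolution of~\eqref{trunc}. Perron's method~\cite[Theorem~4.1]{CIL} yields a solution $v=v_K\in\CC(\overline\Omega)$. By Proposition~\ref{proCC} it belongs to $\CC^2(\Omega)$, and by~\eqref{Phi}
\begin{equation}\label{dominate}
\abs{\Delta v}\le\abs\varphi\quad\text{in }\Omega .
\end{equation}
Moreover $v\in\DD$. Indeed, $v$ differs from the member of $\DD$ with the same Laplacian by a harmonic function that vanishes on $\partial\Omega$.

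By~\eqref{dominate}, $v$ is harmonic outside the support of $\varphi$. Also $\Delta v\in J(D^2v)$. So $\Delta v>0$ forces $G_-(D^2v)<-1/K$, and $\Delta v<0$ forces $G_+(D^2v)>1/K$. Thus $v$ has all the properties listed in $(B_2)$.

\subsection*{Step 2b} (Convergence)
The difference $z=v-w$ lies in $\W^{2,n}_{\loc}(\Omega)\cap\CC(\overline\Omega)$ and vanishes on $\partial\Omega$. We shall find a linear elliptic inequality for it. Split $\Omega$ into
\[
\Omega'=\{\Delta v\ge\varphi\},\qquad\Omega''=\{\Delta v<\varphi\}.
\]
Almost everywhere in $\Omega'$ we have
\begin{equation}\label{case1}
\Delta z\ge-\abs{\varphi-\Delta w}.
\end{equation}
In $\Omega''$, the point of $J(D^2v)$ nearest to $\varphi$ is smaller than $\varphi$, so it is the right endpoint. That is,
\[
0\le\Delta v=\bigl(-KG_-(D^2v)-1\bigr)^+<\varphi\le B .
\]
It follows that $\Delta z\ge-B$ and $G_-(D^2v)\ge-(B+1)/K$ there. By~\eqref{pointwise} there is a measurable field $b\colon\Omega\to\A$ with $b:D^2w\le0$ almost everywhere. Then $b:D^2z\ge G_-(D^2v)$, and so almost everywhere in $\Omega''$
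\begin{equation}\label{case2}
\Bigl(b+\frac IK\Bigr):D^2z\ge-\frac{2B+1}K .
\end{equation}

Put $c=I$ in $\Omega'$ and $c=b+I/K$ in $\Omega''$. This field is bounded, $c\ge I/K$, and $\tr c\ge1$. With $\gamma=(2B+1)/(2K)$, the inequalities~\eqref{case1} and~\eqref{case2} combine into
\[
c:D^2\bigl(z+\gamma\abs x^2\bigr)\ge-\abs{\varphi-\Delta w}\qquad\text{almost everywhere in }\Omega .
\]
Since $(\det c)^{1/n}\ge1/K$, the Alexandrov maximum principle~\cite[Theorem~9.1]{GT} and~\eqref{phi} give
\[
\sup_\Omega z\le\gamma\sup_\Omega\abs x^2+C(n,\Omega)\,K\,\norm{\varphi-\Delta w}_n\le\frac{C(n,\Omega,B)}K .
\]
By~\eqref{Gprop} we have $J(-A)=-J(A)$. So the construction is unchanged when the signs of $u$, $w$, $\varphi$ and $v$ are all reversed, and the same bound holds for $-z$.

Therefore $v_K\to w$ uniformly as $K\to\infty$. By~\eqref{dominate} and~\eqref{phi},
\[
\norm{\Delta v_K}_p\le\norm{\Delta w}_p+K^{-2}.
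\]
Lemma~\ref{lemstrong} shows that $v_K\to w$ in $\W^{2,p}(\Omega)$. For large $K$, the function $w_2=v_K$ satisfies $(A_2)$ and $(B_2)$.

\section*{Step 3}

\subsection*{Step 3a} (Continuous coefficients)
Write $v=w_2$. The closure $P$ of $\{\Delta v>0\}$ is a compact subset of $\Omega$ on which $G_-(D^2v)\le-\kappa$. Hence each point of $P$ has a neighborhood in which $b:D^2v\le-\kappa/2$ for one constant matrix $b\in\A$. Since $\A$ is convex, a partition of unity produces a continuous field $b_-\colon\overline\Omega\to\A$ with $b_-:D^2v\le-\kappa/2$ on $P$. Similarly, there is a continuous field $b_+\colon\overline\Omega\to\A$ with $b_+:D^2v\ge\kappa/2$ wherever $\Delta v<0$. Define
\[
\widetilde a=I+\frac{(\Delta v)^+}{\abs{b_-:D^2v}}\,b_-+\frac{(\Delta v)^-}{\abs{b_+:D^2v}}\,b_+ ,
\]
where a fraction is read as $0$ if its numerator vanishes. Both fractions are bounded by $2\abs{\Delta v}/\kappa$. So $\widetilde a$ is continuous on $\overline\Omega$, and it equals $I$ near $\partial\Omega$. Furthermore,
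\[
\widetilde a:D^2v=\Delta v-(\Delta v)^++(\Delta v)^-=0 .
\]
The field $a_\circ=\widetilde a/\tr\widetilde a$ is a convex combination of $I/n$, $b_-$ and $b_+$. It thus takes values in $\A$. It is continuous and positive definite on $\overline\Omega$, and $a_\circ:D^2v=0$.

\subsection*{Step 3b} (Smooth coefficients)
Extend $a_\circ$ by $I/n$ outside $\Omega$ and mollify it. We obtain smooth positive definite fields $a_k$ with values in $\A$ that converge uniformly to $a_\circ$. Let $z_k\in\DD$ solve $a_k:D^2z_k=0$. By Proposition~\ref{prolinear}, $z_k$ exists and is smooth in $\Omega$. We have
\[
a_k:D^2(z_k-v)=(a_\circ-a_k):D^2v\longrightarrow0\qquad\text{in }\LL^p(\Omega).
\]
The isomorphisms of Proposition~\ref{prolinear} defined by $a_k$ converge in norm to the one defined by $a_\circ$, so their inverses are uniformly bounded. Hence $z_k\to v$ in $\W^{2,p}(\Omega)$. For large $k$, the function $w_3=z_k$ satisfies $(A_3)$ and $(B_3)$. Theorem~\ref{thmmain} is proved. \qed

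\section{Gradient homeomorphisms}

From now on $n=2$, so Theorem~\ref{thmmain} is available for all $1<p<\infty$. We take $\A$ to be the set of all positive semidefinite matrices of trace $1$. Then $G_-$ and $G_+$ are the smaller and the larger eigenvalue.

\subsection{Three lemmas}

\begin{lemma}\label{lemreverse}
If $u\in\CC^1(\X)$ and $h=\nabla u$ is an orientation-reversing local homeomorphism, then $u$ is a saddle function.
\end{lemma}

\begin{proof}
The mapping $-h$ also reverses orientation. So it suffices to exclude a local minimum of $u-Q$ with $D^2Q$ positive definite. Suppose there is one. After a translation and subtraction of an affine function, $u$ has a strict local minimum at $0$. Let $D$ be a closed disk about $0$ on which $h$ is injective and on which $0$ is the only minimum point of $u$.

For small $y\in\R^2$, the function $u(x)-\langle y,x\rangle$ attains its minimum over $D$ at an interior point $x(y)$. There $h(x(y))=y$, so $x(\cdot)$ is the local inverse of $h$. Comparison with the value at $0$ gives
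\[
\langle y,x(y)\rangle\ge u(x(y))-u(0)>0\qquad\text{for }y\ne0 .
\]
Thus on a small circle $x(\cdot)$ is linearly homotopic to the identity within $\R^2\setminus\{0\}$. Its degree is $+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lemindex}
Let $v$ be a smooth nonaffine solution of $a:D^2v=0$ in a planar domain, where $a$ is smooth and positive definite. Then every point $x_\circ$ is an isolated zero of $\nabla v-\nabla v(x_\circ)$, and its index is at most $-1$. If the index is $-1$, then $\det D^2v(x_\circ)<0$. In particular, $\nabla v$ is an open mapping.
\end{lemma}

\begin{proof}
Subtract from $v$ its tangent affine function at $x_\circ$. By the theorem of Hartman and Wintner~\cite{HW}, the resulting solution vanishes at $x_\circ$ to a finite order $m\ge2$. Its leading homogeneous Taylor term $P$ satisfies $a(x_\circ):D^2P=0$. After a linear change of variables, $P=\re(c\zeta^m)$ in a complex coordinate $\zeta$, with $c\ne0$. Hence the zero is isolated and has index $1-m$. If $m=2$, then $\det D^2v(x_\circ)=\det D^2P<0$. Openness follows because no index vanishes.
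\end{proof}

\begin{lemma}\label{lemuniform}
Let $\Omega\subset\R^2$ be open. Suppose that continuous open mappings $h_j\colon\Omega\to\R^2$ converge in $\W^{1,p}(\Omega,\R^2)$ to a continuous mapping $h$. Then the convergence is locally uniform.
\end{lemma}

\begin{proof}
Let $D_r\subset D_{2r}\Subset\Omega$ be concentric disks. By Fubini's theorem and the one-dimensional Sobolev inequality, each $j$ admits a radius $s\in(r,2r)$ with
\[
\max_{\partial D_s}\abs{h_j-h}\le C(r,p)\,\norm{h_j-h}_{\W^{1,p}(\Omega)} .
\]
For fixed $x\in D_r$, the function $\abs{h_j-h(x)}$ has no local maximum, since $h_j$ is open. Therefore
\[
\abs{h_j(x)-h(x)}\le\max_{\partial D_s}\abs{h_j-h(x)}\le C(r,p)\,\norm{h_j-h}_{\W^{1,p}(\Omega)}+\diam h(D_{2r}).
\]
Any compact subset of $\Omega$ is covered by finitely many disks $D_r$ for which the last term is as small as we please.
\end{proof}

\subsection{Proof of Theorem~\ref{thmgrad}}
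Choose a smooth domain $\Omega$ and an open set $\U'$ with $\U\Subset\U'\Subset\Omega\Subset\X$.

Suppose first that $h$ reverses orientation. By Lemma~\ref{lemreverse}, Theorem~\ref{thmmain} applies to $u$ in $\Omega$. It gives smooth solutions $u_j$ of elliptic equations with smooth coefficients, and $h_j=\nabla u_j\to h$ in $\W^{1,p}(\Omega,\R^2)$. This is~(iii). As $h$ is not constant, we may discard finitely many terms and assume that no $u_j$ is affine. Lemmas~\ref{lemindex} and~\ref{lemuniform} show that $h_j\to h$ locally uniformly in $\Omega$, which gives~(ii).

Fix $r>0$ so small that for every $x\in\overline{\U'}$ the closure of the disk $D_x=B(x,r)$ lies in $\Omega$, and $h$ is injective on it. By compactness, $\abs{h(x')-h(x)}$ has a positive lower bound for $x\in\overline{\U'}$, $x'\in\partial D_x$. Hence, for all large $j$ and all $x\in\overline{\U'}$,
\begin{equation}\label{degree}
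\deg\bigl(h_j,D_x,h_j(x)\bigr)=\deg\bigl(h,D_x,h(x)\bigr)=-1 .
\end{equation}
The left-hand side is the sum of the indices at the preimages of $h_j(x)$ in $D_x$. By Lemma~\ref{lemindex} each index is at most $-1$. So $x$ is the only preimage in $D_x$, and $\det Dh_j(x)<0$. This proves~(i).

We have also shown that $h_j$ separates distinct points of $\overline{\U'}$ at distance less than $r$. If $h$ is injective, then by uniform convergence $h_j$ separates the remaining pairs as well, once $j$ is large. This proves~(iv).

Suppose now that $h$ preserves orientation. Then $u$ is not a saddle function in any disk $D\Subset\X$. For otherwise Theorem~\ref{thmmain} and Lemmas~\ref{lemindex} and~\ref{lemuniform} would make $h$ a locally uniform limit, in $D$, of mappings whose degrees are all nonpositive. Consequently $u$ or $-u$ has a local supporting plane from below at some point of $D$. A theorem of Ball states that a $\CC^1$ function on a convex domain is strictly convex if its gradient is locally injective and it has such a supporting plane at one point; see~\cite{Ba} and~\cite[Corollary~5.2]{GuTi}. Since $\X$ is connected, we may change the sign of $u$ and assume that $u$ is locally convex throughout $\X$.

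Let $u_j$ be the mollification of $u$ at scale $1/j$, plus $\abs x^2/j$. For large $j$ its Hessian is positive definite in $\Omega$, and (i)--(iii) are clear. The degrees in~\eqref{degree} are now $+1$ and every preimage has index $+1$, so (iv) follows as before. \qed

\begin{remark}
If $h$ reverses orientation and is $\Lambda$-quasiconformal, then the $h_j$ can be taken $\Lambda$-quasiconformal too. Indeed, a nonzero symmetric $2\times2$ matrix is indefinite with distortion at most $\Lambda$ exactly when it is annihilated by a positive definite matrix with eigenvalue ratio at most $\Lambda$. As $u\in\W^{2,2}_{\loc}$, Remark~\ref{remae} allows us to apply Theorem~\ref{thmmain} with the corresponding smaller set $\A$.
\end{remark}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{corstar}]
Place the center of the disk at the origin. For $0<\lambda<1$, the mapping $x\mapsto h(\lambda x)$ is a gradient homeomorphism of the domain $\lambda^{-1}\X\Supset\X$. It tends to $h$ in $\W^{1,p}(\X,\R^2)$ as $\lambda\to1$. Apply Theorem~\ref{thmgrad} to it with $\U=\X$.
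\end{proof}

\begin{proof}[Proof of Corollary~\ref{corbranch}]
The mapping $h=\nabla u$ has negative Jacobian, and its distortion is at most $\abs{D^2u}^2/c\in\LL^1_{\loc}$. By the theorem of Iwaniec and \v Sver\'ak~\cite{IS}, $h$ is locally a homeomorphism followed by a nonconstant antiholomorphic function. So $h$ is a local homeomorphism off a discrete set of branch points, at which its index is at most $-2$. If there are none, Theorem~\ref{thmgrad} gives the approximation.

For the converse we repeat the covering argument of~\cite[Section~4]{DKM}. Let $x_\circ$ be a branch point and $y_\circ=h(x_\circ)$. Suppose that smooth gradients $h_j$ with negative Jacobian converge to $h$ in $\W^{1,2}$ near $x_\circ$. By Lemma~\ref{lemuniform} they converge uniformly on a closed disk $\overline D$ about $x_\circ$, in which we may assume that $x_\circ$ is the only preimage of $y_\circ$ under $h$. Choose a disk $V$ about $y_\circ$ whose closure misses $h(\partial D)$, and a disk $D'\Subset D$ about $x_\circ$ with $h(\overline{D'})\subset V$. For large $j$ we have
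\[
h_j(\partial D)\cap V=\emptyset,\qquad h_j(D')\subset V,\qquad y_\circ\notin h_j(\overline D\setminus D'),
\]
and $\deg(h_j,D,y_\circ)\le-2$. The mapping $h_j\colon D\cap h_j^{-1}(V)\to V$ is a proper local homeomorphism, hence a covering of the disk $V$. It is therefore injective on the connected set $D'$. So $y_\circ$ has at most one preimage in $D$, which contradicts the value of the degree.
\end{proof}

\section{Open questions}

\begin{openquestion}
Do Theorems~\ref{thmgrad} and~\ref{thmmain} hold in the plane for $p=1$? Does Theorem~\ref{thmmain} hold for continuous functions when $1<p\le n/2$?
\end{openquestion}

\begin{openquestion}
Theorem~\ref{thmgrad} is an interior statement. Can a gradient homeomorphism $h\colon\X\to\mathbb Y$ of class $\W^{1,p}$ be approximated by gradient diffeomorphisms $h_j$ of $\X$ onto the same domain $\mathbb Y$, with $h_j-h\in\W^{1,p}_\circ(\X,\R^2)$?
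\end{openquestion}

\end{document}
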